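\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newcommand{\kk}{\Bbbk}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\TT}{\mathcal T}
\newcommand{\UU}{\mathcal U}
\newcommand{\WW}{\mathcal W}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Fac}{\operatorname{Fac}}

\title{\textbf{Cartan determinants in global dimension three}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Cartan determinant conjecture, over any field, for algebras of global dimension at most three that satisfy a finiteness condition on tilting modules. The condition is automatic in global dimension two and holds for all $\tau$-tilting finite algebras. The proof identifies the determinant with the degree of a piecewise linear map. A second degree argument applies in any finite global dimension and shows that a counterexample must have generators of positive even degree in its minimal model arranged along a cycle. It also shows that the Tits form of a $\tau$-tilting finite algebra is weakly positive.

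\medskip
\noindent\textbf{MSC 2020:} 16E10, 16E20, 16G10, 16S90.
\end{abstract}

\section{Introduction}

The generators of the minimal model of a finite dimensional algebra $A$ record the extensions between its simple modules. If there are finitely many, their Euler characteristic computes the inverse of the Cartan matrix $C$, and so $\det C=\pm1$, as Eilenberg observed \cite{Eil}. The \emph{Cartan determinant conjecture} predicts that the sign is always positive.

For a monomial algebra, Tamaroff \cite{Tam} described the minimal model explicitly in terms of Anick chains. In that case the sign is easy to find: counting chains by length produces an invertible polynomial matrix joining $C^{-1}$ to the identity. The last section of \cite{Tam} passes to general algebras by perturbing the model of an associated monomial algebra. This does not control the sign, because the perturbation need not preserve length and the monomial algebra may have infinite global dimension.

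The conjecture is known in global dimension two by Zacharia \cite{Zac}, for positively graded algebras by Wilson \cite{Wil}, for algebras with radical cube zero \cite{FZH} and for quasi-hereditary algebras \cite{BF}, among others. Recently, Enomoto \cite{Eno} and Chen and Guo \cite{CG} proved it for representation-finite algebras; see also \cite{LSZ}. These proofs construct a grading or a well-behaved filtration, or else remove one vertex at a time. We use a topological argument instead. Throughout, tilting modules have projective dimension at most one. Our main result is the following.

\begin{theorem*}
Let $A$ be a finite dimensional algebra of global dimension at most three over any field. Suppose that, up to isomorphism, only finitely many basic tilting modules $T$ satisfy $\Ext^1_A(T,Y)=0$ for every module $Y$ of injective dimension at most two. Then $\det C=1$.
\end{theorem*}

In global dimension two any such $T$ is projective, so the theorem contains Zacharia's. In global dimension three it covers all $\tau$-tilting finite algebras. In fact it is enough that $A/AeA$ be $\tau$-tilting finite, where $eA$ collects the indecomposable projectives of injective dimension at most two. The simple modules are not assumed to be split.

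These are partial results. We do not prove the conjecture in general, and we have not been able to remove the finiteness hypothesis in global dimension three. In higher global dimension we obtain a necessary condition on a counterexample: it has a general projective presentation whose kernel is, asymptotically and on dimension vectors, a proper dilation of its cokernel.

\medskip
Section~\ref{sec:rec} collects the facts we need. Section~\ref{sec:cone} describes the cone spanned by the modules of injective dimension at most two, together with its dual. Section~\ref{sec:sign} proves the main theorem and the condition on counterexamples. Section~\ref{sec:app} derives criteria that are easier to check and treats the Tits form.

We fix a field $\kk$ and a basic finite dimensional $\kk$-algebra $A$. Modules are finite dimensional right modules, and we omit the subscript $A$ from $\Hom$ and $\Ext$.

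\section{Recollections}\label{sec:rec}

\subsection{The Cartan matrix and the minimal model}

Let $S_1,\dots,S_n$ be the simple modules and $P_1,\dots,P_n$ their projective covers. We identify the real Grothendieck group of $A$ with $\RR^n$ through the basis $[S_i]$, so that the class $[M]$ of a module is its dimension vector. The Cartan matrix is the endomorphism $C$ of $\RR^n$ with $C[S_i]=[P_i]$. Its entries are non-negative and its diagonal entries are positive.

Give $\RR^n$ the inner product for which the $[S_i]$ are orthogonal and $\langle[S_i],[S_i]\rangle=\dim_\kk\End(S_i)$. When $A$ has finite global dimension, the \emph{Euler form} is the bilinear form with
\[
\chi([M],[N])=\sum_{j\geq0}(-1)^j\dim_\kk\Ext^j(M,N).
\]
Evaluating on $[P_i]$ and $[S_j]$ gives
\begin{equation}\label{eq:euler}
\chi(Cv,w)=\langle v,w\rangle\qquad(v,w\in\RR^n).
\end{equation}
We often write $M$ for $[M]$ inside either form.

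Suppose $A$ is given by a quiver with admissible relations. Then the generators of degree $r$ from $i$ to $j$ in its completed minimal model are dual to $\Ext^{r+1}(S_i,S_j)$. Global dimension at most three therefore means that the model is generated in degrees $0$, $1$ and $2$.

\subsection{Torsion classes and tilting modules}

A \emph{torsion class} is a class of modules closed under quotients and extensions. We write $\Fac T$ for the class of quotients of finite direct sums of copies of $T$. A module $T$ is \emph{tilting} if it has projective dimension at most one, $\Ext^1(T,T)=0$, and it has $n$ pairwise non-isomorphic indecomposable summands $T_1,\dots,T_n$. We use the following facts.

\begin{itemize}
\item[\textbf{T1.}] If $T$ is tilting, then $\Fac T=\{Y:\Ext^1(T,Y)=0\}$, and the classes $[T_i]$ form a basis of $\RR^n$ \cite[Chapter VI]{ASS}.
\item[\textbf{T2.}] If $T$ is tilting, every simple $\End(T)$-module is either $\Hom(T,X)$ with $\Ext^1(T,X)=0$, or $\Ext^1(T,X)$ with $\Hom(T,X)=0$. This follows from the Brenner--Butler theorem \cite[Chapter VI]{ASS}.
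\item[\textbf{T3.}] A functorially finite torsion class containing the injective modules is $\Fac T$ for a unique basic tilting module $T$ \cite{Sma}.
\item[\textbf{T4.}] If $\UU\subsetneq\UU'$ are torsion classes and $\UU'$ is functorially finite, there is a functorially finite torsion class $\UU''$ with $\UU\subseteq\UU''\subsetneq\UU'$ \cite[Section 3]{DIJ}.
\item[\textbf{T5.}] If $U$ has projective dimension at most one, the class of modules $Y$ with $\Hom(U,Y)=0=\Ext^1(U,Y)$ is closed under kernels, cokernels and extensions \cite{GL}.
\end{itemize}

An algebra is \emph{$\tau$-tilting finite} if and only if it has finitely many torsion classes, and if and only if it has finitely many bricks \cite{DIJ}.

\subsection{Cones and degrees}

For a closed convex cone $K\subseteq\RR^n$, put $K^*=\{g:\langle g,x\rangle\geq0\text{ for all }x\in K\}$. By Moreau's decomposition, every $v\in\RR^n$ can be written uniquely as
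\begin{equation}\label{eq:moreau}
v=x-g,\qquad x\in K,\quad g\in K^*,\quad\langle g,x\rangle=0.
\end{equation}
Here $x$ is the point of $K$ nearest to $v$, so $x$ and $g$ depend continuously on $v$.

A continuous self-map of $\RR^n\smallsetminus\{0\}$ has a degree, which is invariant under homotopy and multiplicative under composition. The degree of an invertible linear map is the sign of its determinant. Computing the degrees of maps built from \eqref{eq:moreau} is a standard technique in the theory of linear complementarity \cite[Chapter 6]{CPS}, from which we borrow it.

\section{The cone of modules of injective dimension at most two}\label{sec:cone}

In this section $A$ satisfies the hypotheses of the main theorem. Let $\TT$ be the class of modules of injective dimension at most two. Each functor $\Ext^3(S_i,-)$ is right exact, so $\TT$ is a torsion class, and it contains the injectives. Let $\mathbb T$ be the set of isomorphism classes of basic tilting modules $T$ with $\TT\subseteq\Fac T$. By \textbf{T1}, our hypothesis says that $\mathbb T$ is finite.

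\begin{lemma}\label{lem:finite}
Every torsion class $\UU$ containing $\TT$ equals $\Fac T$ for some $T\in\mathbb T$.
\end{lemma}

\begin{proof}
By \textbf{T3}, there are only finitely many functorially finite torsion classes containing $\UU$, and the class of all modules is one of them. A minimal one equals $\UU$ by \textbf{T4}. Now apply \textbf{T3} again.
\end{proof}

In particular $\TT=\Fac T^0$ for a tilting module $T^0$. Let $K$ be the convex cone spanned by the classes of the modules in $\TT$. Each such module has a filtration whose factors are quotients of $T^0$, and these quotients have finitely many dimension vectors. Thus $K$ is polyhedral, hence closed. It lies in the positive orthant, so $K^*$ has non-empty interior.

\subsection{The dual cone}

The next proof uses the torsion class attached to a linear form, as in \cite{AI} and the references given there.

\begin{prop}\label{prop:dual}
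For every $g\in K^*$ there are $T\in\mathbb T$ and real numbers $a_i\geq0$ with $Cg=\sum_i a_i[T_i]$. If $g\neq0$, then $\langle g,Cg\rangle>0$.
\end{prop}

\begin{proof}
The vectors $g$ with such an expression form a finite union of closed cones. It is therefore enough to treat a dense subset of $K^*$, and we may assume that $\langle g,Y\rangle\neq0$ for every non-zero module $Y$.

Let $\UU$ be the class of modules all of whose non-zero quotients $Y$ satisfy $\langle g,Y\rangle>0$. This is a torsion class containing $\TT$, so $\UU=\Fac T$ with $T\in\mathbb T$ by Lemma~\ref{lem:finite}.

We claim that $\langle g,X\rangle<0$ whenever $X\neq0$ and $\Hom(T,X)=0$. Otherwise, choose a submodule $X'\subseteq X$ minimal with $\langle g,X'\rangle>0$. All its non-zero quotients have positive value, so $X'$ is a non-zero module in $\Fac T$. This contradicts $\Hom(T,X)=0$.

By \textbf{T1} we can write $Cg=\sum_ja_j[T_j]$ with $a_j\in\RR$. Fix $i$, and let $X$ be the module that \textbf{T2} attaches to the simple $\End(T)$-module at the summand $T_i$. Then $\chi(T_j,X)=0$ for $j\neq i$, so \eqref{eq:euler} gives
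\[
a_i\,\chi(T_i,X)=\langle g,X\rangle .
\]
If $\Ext^1(T,X)=0$, then $X\in\UU$, and both $\chi(T_i,X)$ and $\langle g,X\rangle$ are positive. If $\Hom(T,X)=0$, both are negative. In either case $a_i>0$, which proves the first assertion.

For an arbitrary non-zero $g\in K^*$ we now obtain
\[
\langle g,Cg\rangle=\chi(Cg,Cg)=\sum_{i,j}a_ia_j\dim_\kk\Hom(T_i,T_j)>0.\qedhere
\]
\end{proof}

\subsection{The faces}

The Euler form may take negative values on $K$, even for hereditary algebras. What we need is that each face contain one vector which pairs positively with that whole face.

\begin{prop}\label{prop:face}
For every $g\in K^*$ there is $Z\in\TT$ such that $\langle g,Z\rangle=0$ and $\chi(x,Z)>0$ for all non-zero $x\in K$ with $\langle g,x\rangle=0$.
\end{prop}

\begin{proof}
Write $Cg=\sum_i a_i[T_i]$ as in Proposition~\ref{prop:dual}, and let $U$ be the direct sum of those $T_i$ with $a_i>0$. Put
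\[
\WW=\{Y:\Hom(U,Y)=0=\Ext^1(U,Y)\},\qquad\mathcal S=\TT\cap\WW .
\]
For $Y\in\TT$ we have $\Ext^1(T,Y)=0$, so that $\langle g,Y\rangle=\sum_i a_i\dim_\kk\Hom(T_i,Y)$. This vanishes precisely when $Y\in\mathcal S$. Hence the face of $K$ orthogonal to $g$ is the cone spanned by the classes of the modules in $\mathcal S$.

By \textbf{T5}, $\WW$ is an exact abelian subcategory closed under extensions. We recall from \cite{GL} why it has an injective cogenerator. Choose a universal extension
\[
0\longrightarrow A\longrightarrow B\longrightarrow U^m\longrightarrow0,
\]
so that $\Ext^1(U,B)=0$. Let $B'\subseteq B$ be the sum of the images of all maps $U\to B$. The functor $\Ext^1(U,-)$ is right exact, so it vanishes on $B'$ and on $B/B'$. Every map $U\to B/B'$ therefore lifts to $B$, and so is zero. Thus $B/B'\in\WW$. For $Y\in\WW$ there are natural isomorphisms
\[
\Hom(B/B',Y)\cong\Hom(B,Y)\cong\Hom(A,Y).
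\]
Hence $B/B'$ is a projective generator of $\WW$, and $\WW$ is equivalent to the module category of a finite dimensional algebra. Let $E$ be an injective cogenerator of $\WW$.

The image of a map from a module in $\mathcal S$ to $E$ lies in both $\TT$ and $\WW$. So $E$ has a largest submodule $Z$ belonging to $\mathcal S$, and every such map takes values in $Z$. Let $Y\in\mathcal S$ be non-zero. We examine the terms of $\chi(Y,Z)$.
\begin{itemize}
\item We have $\Hom(Y,Z)=\Hom(Y,E)\neq0$.
\item We have $\Ext^1(Y,Z)=0$. Indeed, the middle term of an extension $0\to Z\to Y'\to Y\to0$ lies in $\mathcal S$. The inclusion $Z\to E$ extends to a map $Y'\to E$, which takes values in $Z$ and so splits the extension.
\item We have $\Ext^j(Y,Z)=0$ for $j\geq3$, because $Z\in\TT$.
\end{itemize}
It follows that $\chi(Y,Z)=\dim_\kk\Hom(Y,Z)+\dim_\kk\Ext^2(Y,Z)>0$. The proposition follows by linearity.
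\end{proof}

\section{The sign of the determinant}\label{sec:sign}

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
Let $A$ have global dimension at most three. Suppose that, up to isomorphism, only finitely many basic tilting modules $T$ satisfy $\Ext^1(T,Y)=0$ for every module $Y$ of injective dimension at most two. Then $\det C=1$.
\end{theorem}

\begin{proof}
Let $K$ be the cone of Section~\ref{sec:cone}. Decompose $v=x-g$ as in \eqref{eq:moreau}, and for $t\in[0,1]$ set
\[
f_t(v)=x-(1-t)g-tCg,\qquad h_t(v)=(1-t)x+tC^{-1}x-g .
\]
These maps are continuous in $(t,v)$. Both $f_0$ and $h_0$ are the identity, and $f_1=C\circ h_1$. We show that neither map vanishes when $v\neq0$ and $t>0$.

If $g=0$, then $f_t(v)=v$. If $g\neq0$, Proposition~\ref{prop:dual} gives
\[
\langle g,f_t(v)\rangle=-(1-t)\langle g,g\rangle-t\langle g,Cg\rangle<0 .
\]

If $x=0$, then $h_t(v)=v$. If $x\neq0$, let $Z$ be the module attached to $g$ by Proposition~\ref{prop:face}. Using \eqref{eq:euler} and $\langle g,Z\rangle=0$, we find
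\[
\langle h_t(v),Z\rangle=(1-t)\langle x,Z\rangle+t\,\chi(x,Z).
\]
The first term is non-negative, since $x$ and $[Z]$ lie in the positive orthant. The second is positive, since $\langle g,x\rangle=0$.

Consequently $f_1$ and $h_1$ both have degree one, and $f_1=C\circ h_1$ forces $\det C>0$. Since $\det C=\pm1$, the theorem follows.
\end{proof}

The hypothesis on tilting modules was used to express every vector of $K^*$ through a module without self-extensions. Both propositions of Section~\ref{sec:cone} depend on this, and we do not know a substitute for it.

\subsection{Arbitrary global dimension}\label{sec:general}

In this subsection $\kk$ is infinite, and the global dimension of $A$ is arbitrary, possibly infinite. We use an asymptotic form of the general presentations of Derksen and Fei \cite{DF}.

For $a\in\NN^n$ put $P(a)=\bigoplus_iP_i^{a_i}$. Given $f\colon P(b)\to P(a)$, the multiplicity of $S_i$ in the image of $f$ is a fixed multiple of the rank of $\Hom(P_i,f)$. These $n$ ranks are simultaneously maximal on a non-empty Zariski open set of maps, which we call \emph{general}. Let $r(a,b)$ be the class of the image of a general map.

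Taking direct sums shows that each coordinate of $r$ is superadditive. Changing one coordinate of $a$ or $b$ by one changes $r$ by a bounded amount. Fekete's lemma for rational arguments, followed by approximation, shows that
\[
\bar r(a,b)=\lim_{N\to\infty}\frac1N\,r(\lfloor Na\rfloor,\lfloor Nb\rfloor)
\]
exists for all real $a,b\geq0$, and that $\bar r$ is Lipschitz and positively homogeneous.

Write $\theta\in\RR^n$ as $\theta_+-\theta_-$, where $\theta_\pm\geq0$ have disjoint supports, and define
\[
m(\theta)=C\theta_+-\bar r(\theta_+,\theta_-),\qquad
\kappa(\theta)=C\theta_--\bar r(\theta_+,\theta_-).
\]
These are the limits of $[M_N]/N$ and $[L_N]/N$ for exact sequences
\begin{equation}\label{eq:pres}
0\longrightarrow L_N\longrightarrow P(\lfloor N\theta_-\rfloor)\longrightarrow P(\lfloor N\theta_+\rfloor)\longrightarrow M_N\longrightarrow0
\end{equation}
with general middle map. They satisfy $m(\theta)-\kappa(\theta)=C\theta$.

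\begin{lemma}\label{lem:box}
We have $m(\theta)\geq\theta_+$ coordinatewise, and $m(\theta)_i=0$ whenever $-\theta_i>(C\theta_+)_i$. In particular, for each $R>0$ there is $L\geq R$ such that, on the box $[-L,R]^n$,
\[
m(\theta)_i\geq R\ \text{ if }\theta_i=R,\qquad m(\theta)_i=0\ \text{ if }\theta_i=-L .
\]
\end{lemma}

\begin{proof}
The two projectives in \eqref{eq:pres} have no common summand. The middle map thus has image in the radical, which gives the inequality.

The $\End(P_i)$-module $\Hom(P_i,P(a))$ has length $(Ca)_i$, so it is generated by that many elements. If $b_i\geq(Ca)_i$, there is therefore a map $f\colon P(b)\to P(a)$ with $\Hom(P_i,f)$ surjective. A general map has the same property, and its cokernel has no composition factor $S_i$. This gives the vanishing.

For the last statement, take $L$ larger than $R$ times every row sum of $C$.
\end{proof}

\begin{theorem}\label{thm:dilation}
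If $\det C<0$, there are $\theta\in\RR^n$ and $\lambda>1$ with $\kappa(\theta)=\lambda\,m(\theta)\neq0$.
\end{theorem}

\begin{proof}
Suppose there is no such pair. Let $u=(1,\dots,1)$ and consider
\[
H_s(\theta)=(1-s)(m(\theta)-u)+sC\theta,\qquad s\in[0,1].
\]
We claim that the zeros of the maps $H_s$ form a bounded set. If not, there is a sequence of zeros $(s_j,\theta^j)$ with $|\theta^j|\to\infty$, with $s_j\to s$, and with $\theta^j/|\theta^j|$ converging to a unit vector $\theta$. By homogeneity and continuity,
\[
(1-s)m(\theta)+sC\theta=0 .
\]
Since $C$ is invertible, $s\neq1$. If $0<s<1$, then $m(\theta)\neq0$ and $\kappa(\theta)=m(\theta)-C\theta=s^{-1}m(\theta)$, which we have excluded.

It remains to treat $s=0$. Then $m(\theta)=0$, so $\theta\leq0$ by Lemma~\ref{lem:box}. Choose $i$ with $\theta_i<0$. The strict inequalities $-\theta_i>(C\theta_+)_i$ and $(C\theta)_i<0$ hold at $\theta$, hence at $\theta^j$ for large $j$. For such $j$ we have $m(\theta^j)_i=0$, and the $i$th coordinate of $H_{s_j}(\theta^j)$ is negative. This contradiction proves the claim.

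It follows that $H_0=m-u$ and $H_1=C$ have the same Brouwer degree at $0$ on the box of Lemma~\ref{lem:box}, once $R>1$ is large. On the two faces of the box where $\theta_i$ is extremal, $H_0(\theta)_i$ has the same sign as $\theta_i$. The linear homotopy from $H_0$ to the identity thus has no zeros on the boundary, and the degree is one. This contradicts $\det C<0$.
\end{proof}

\section{Some applications}\label{sec:app}

\subsection{Algebras with a $\tau$-tilting finite quotient}

\begin{cor}
Let $A$ have global dimension at most three, and let $e$ be an idempotent, possibly zero, such that $eA$ has injective dimension at most two. If $A/AeA$ is $\tau$-tilting finite, then $\det C=1$.
\end{cor}

\begin{proof}
A torsion class $\UU$ containing $\TT$ contains $eA$, and hence the submodule $XeA$ of any module $X$. Thus $X\in\UU$ if and only if $X/XeA\in\UU$. So $\UU$ is determined by the torsion class of $A/AeA$-modules that it contains. There are finitely many of these, so $\mathbb T$ is finite and Theorem~\ref{thm:main} applies.
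\end{proof}

Taking $e=0$ proves the conjecture for $\tau$-tilting finite algebras of global dimension at most three. Local algebras are $\tau$-tilting finite, so the conjecture also holds in global dimension three when only one indecomposable projective has injective dimension three. This case places no condition on the representation type of $A$.

\subsection{Generators of even degree}

Define an oriented graph $\Gamma_A$ on $\{1,\dots,n\}$ by drawing an arrow $i\to j$ if some composition factor $S$ of $P_i$ has $\Ext^p(S,S_j)\neq0$ for an odd $p\geq3$. For a quiver with admissible relations, such an arrow is a non-zero path, possibly trivial, followed by a generator of positive even degree in the minimal model.

\begin{cor}\label{cor:cycle}
Let $A$ have finite global dimension over any field. If $\Gamma_A$ has no oriented cycle, loops included, then $\det C=1$.
\end{cor}

\begin{proof}
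Extension of scalars to $\kk(t)$ preserves simple modules, the matrix $C$ and the graph $\Gamma_A$, so we may assume that $\kk$ is infinite. Suppose that $\det C=-1$, and take $\theta$ and $\lambda$ from Theorem~\ref{thm:dilation}. Then
\[
\kappa(\theta)=-\frac{\lambda}{\lambda-1}\,C\theta .
\]
The set $I=\{j:\theta_j>0\}$ is non-empty, since $m(\theta)\neq0$.

For $j\in I$, equation \eqref{eq:euler} gives $\chi(\kappa(\theta),S_j)<0$. Hence $\chi(L_N,S_j)<0$ for large $N$, with $L_N$ as in \eqref{eq:pres}. There is then an odd $p$ with
\[
\Ext^{p+2}(M_N,S_j)\cong\Ext^p(L_N,S_j)\neq0 .
\]
Every composition factor of $M_N$ occurs in some $P_i$ with $i\in I$. So every vertex of $I$ receives an arrow from a vertex of $I$, and $\Gamma_A$ has an oriented cycle.
\end{proof}

Given a Gr\"obner basis, the generators of degree $r$ of the minimal model can occur only between vertices joined by an Anick $r$-chain \cite{AG}. If $A$ is known to have global dimension at most $d$, it is thus enough to exclude cycles made alternately of normal paths and $r$-chains, with $r$ even and $2\leq r<d$. The associated monomial algebra is not assumed to have finite global dimension.

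\subsection{The Tits form}

Assume now that $\kk$ is algebraically closed. The generators of degrees $0$ and $1$ in the minimal model define the \emph{Tits form}
\[
q(x)=\sum_ix_i^2-\sum_{i,j}\dim\Ext^1(S_i,S_j)\,x_ix_j+\sum_{i,j}\dim\Ext^2(S_i,S_j)\,x_ix_j .
\]
Counting dimensions of module varieties shows that $q$ is positive on non-zero dimension vectors for representation-finite algebras \cite{Bon}, and non-negative on dimension vectors for tame algebras \cite{Pen}. For the relation with $\tau$-tilting finiteness in the simply connected case, see \cite{Wan}. We extend both statements.

Following \cite{AI}, call $A$ \emph{$E$-tame} if for every $\theta\in\mathbb Z^n$ there are two maps $f,f'\colon P(\theta_-)\to P(\theta_+)$ which, viewed as two-term complexes, satisfy $\Hom(f,f'[1])=0$ in the homotopy category.

\begin{theorem}
\leavevmode
\begin{enumerate}
\item If $A$ is $\tau$-tilting finite, then every dimension vector has a positive multiple which is the dimension vector of a $\tau$-rigid module. Moreover, $q(x)>0$ for every non-zero $x\in\NN^n$.
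\item If $A$ is $E$-tame, then $q(x)\geq0$ for every $x\in\NN^n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $x\in\NN^n$. Apply the Poincar\'e--Miranda theorem to $m-x$ on the box of Lemma~\ref{lem:box}, with $R$ larger than every $x_i$. This gives $\theta\in\RR^n$ with $m(\theta)=x$.

For modules $M$ and $M'$ of the same dimension vector, apply $\Hom_{A^e}(-,\Hom_\kk(M,M'))$ to the first three terms of the minimal bimodule resolution of $A$. The resulting complex has Euler characteristic $q([M])$, and its cohomology in degrees $0$ and $1$ is $\Hom(M,M')$ and $\Ext^1(M,M')$. Hence
\begin{equation}\label{eq:tits}
q([M])\geq\dim\Hom(M,M')-\dim\Ext^1(M,M').
\end{equation}

Suppose that $A$ is $\tau$-tilting finite. Then the cones spanned by the $g$-vectors of the summands of two-term silting complexes cover $\RR^n$ \cite{DIJ}. A minimal two-term presilting complex has no common summand in its two terms, and its cokernel is $\tau$-rigid \cite{AIR}. Its differential has a dense orbit \cite{DF}, so it is general. It follows that $m$ is linear on each of these cones, and sends the spanning $g$-vectors to the classes of the corresponding cokernels.

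Thus $x$ is a non-negative combination of the classes of the summands of a $\tau$-rigid module. All these vectors are integral, so the coefficients may be chosen rational. A positive multiple of $x$ is then the class of a $\tau$-rigid module $M$. Such a module has $\Ext^1(M,M)=0$, and \eqref{eq:tits} gives $q(x)>0$ if $x\neq0$.

Suppose that $A$ is $E$-tame, and put $\eta=\lfloor N\theta_+\rfloor-\lfloor N\theta_-\rfloor$. The condition $\Hom(f,f'[1])=0$ is open in $(f,f')$, so it holds for some pair of general maps $P(\eta_-)\to P(\eta_+)$. Let $M_N$ and $M_N'$ be their cokernels. The space $\Hom(f,f'[1])$ is the cokernel of $\Hom(f,M'_N)$, which contains $\Ext^1(M_N,M_N')$. So this group vanishes, and \eqref{eq:tits} gives $q([M_N])\geq0$. Dividing by $N^2$ and letting $N\to\infty$ yields $q(x)\geq0$.
\end{proof}

\end{document}
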